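\documentclass[10pt, oneside, a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath}
\usepackage{ntheorem}

{\theoremstyle{plain}\theoremseparator{ --}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}}
{\theoremstyle{plain}\theorembodyfont{\normalfont}
\newtheorem{rema}[theo]{Remark}}
{\theoremheaderfont{\itshape}\theorembodyfont{\normalfont}\theoremseparator{: }
\newtheorem*{proof}{Proof}}
\newcommand{\ProofEnd}{\hfill $\Box$}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ferm}{\mathcal{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}

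\title{A short proof of the Brauer-Siegel theorem\\ for Fermat surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --} Let $\ferm_d$ be the Fermat surface of degree $d$ over a finite field $\F_q$ of characteristic $p\nmid d$. Griffon showed that $\log(|\Br(\ferm_d)|\cdot\Reg(\ferm_d))\sim\log q^{p_g(\ferm_d)}$ as $d\to\infty$. We give a short proof, in which the variance of a sum of base-$p$ digits takes the place of equidistribution theory. The proof also gives a smaller error term, with an absolute implied constant:
\[
\frac{\log\big(|\Br(\ferm_d)|\cdot\Reg(\ferm_d)\big)}{\log q^{p_g(\ferm_d)}}
=1+O\left(\sqrt{\frac{\log p}{\log d}}\right).
\]

\section*{Introduction}
\setcounter{section}{1}

\paragraph{} The subject of this note is a two-dimensional counterpart of the following classical result (see \cite[Chap.~XVI]{Lang}).

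\begin{theo}[Brauer-Siegel]
Among number fields $K$ of degree at most a given $n$, the class number $h_K$, the regulator $R_K$ and the absolute discriminant $\Delta_K$ satisfy $\log(h_K R_K)\sim\log\sqrt{\Delta_K}$ as $\Delta_K\to\infty$.
\end{theo}

Inaba \cite{Inaba} obtained a version for curves of bounded gonality and growing genus $g$ over $\F_q$, with $q^g$ in the role of $\sqrt{\Delta_K}$. For a surface, the class group, the lattice of units and the genus give way to the Brauer group, the N\'eron-Severi lattice and the geometric genus.

\paragraph{} Throughout, $\F_q$ is a finite field of characteristic $p$, and $d\geq2$ is an integer prime to $p$. The Fermat surface
\[
\ferm_d:\qquad X_0^d+X_1^d+X_2^d+X_3^d=0
\]
is smooth in $\mathbb{P}^3$ over $\F_q$, and has geometric genus $p_g(\ferm_d)=\binom{d-1}{3}$. Its Brauer group $\Br(\ferm_d)$ is finite. We write $\Reg(\ferm_d)$ for the absolute value of the discriminant of the intersection form on $\NS(\ferm_d)$, the N\'eron-Severi group over $\F_q$. Our purpose is to give a simpler proof of the main theorem of \cite{Griffon}:

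\begin{theo}[Griffon]\label{theo.main}
Fix $\F_q$. As $d\to\infty$ through the integers prime to $q$,
\[
\log\big(|\Br(\ferm_d)|\cdot\Reg(\ferm_d)\big)\sim\log q^{p_g(\ferm_d)}\sim\frac{\log q}{6}\cdot d^3 .
\]
\end{theo}

By the Artin-Tate formula, the quotient $|\Br(\ferm_d)|\cdot\Reg(\ferm_d)/q^{p_g(\ferm_d)}$ is a special value $P_d^\ast$ attached to the zeta function of $\ferm_d$ (see section~\ref{sec.zeta}). The theorem therefore says that $\log P_d^\ast=o(d^3)$. We prove the following explicit bounds.

\begin{theo}\label{theo.bounds}
For every $\F_q$ and every $d\geq2$ prime to $q$,
\[
-4\cdot\sqrt{\frac{\log p}{\log d}}
\ \leq\ \frac{\log P_d^\ast}{d^3\log q}
\ \leq\ 4\cdot\frac{\log(1+\log d)}{\log d}.
\]
\end{theo}

This implies the quantitative statement \cite[Thm.~1.4]{Griffon}, where the upper bound has the same order and the lower bound is $-c\,(\log\log d/\log d)^{1/4-\varepsilon}$.

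\paragraph{} The difficulty lies in the lower bound. The general plan, due to Hindry and Pacheco \cite[\S7.4]{HP} for a family of elliptic curves and to Griffon for $\ferm_d$, is to control the denominator of the special value by Stickelberger's theorem. We keep that plan.

In \cite{Griffon}, it is carried out in three stages. Ideals are factored and norms are taken in $\Q(\zeta_d)$. An equidistribution theorem for translates of subsets of $(\Z/d\Z)^\times$ is then proved, using Fourier analysis, the inequalities of Erd\H{o}s-Tur\'an and Koksma, and a lower bound on Euler's function. Finally, residues sharing a large factor with $d$ are removed by the divisor bound. The same equidistribution theorem is used in \cite{GriffonLeg}. Ulmer \cite{Ulmer} later gave an algebraic treatment of the related results on elliptic curves and Jacobians, through an invariant tied to $p$-adic slopes. As he points out, it still requires an equidistribution result for multiplication by $p$ on $\Z/d\Z$.

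None of these three stages is needed here. We work with a single valuation above $p$, for which the valuation of a Gauss sum is given by the average digit of a fraction $a/d$ in base $p$. In mean square over all $a$, the average over a whole period is at least as close to $(p-1)/2$ as the average of the first $k$ digits. If $p^k\leq d$, no string of $k$ initial digits occurs more than twice as often as it would at random. So the required estimate is the variance of a sum of $k$ independent variables (Lemma~\ref{lemm.digits}). The factorization of $d$ plays no part.

The second moment of digits is familiar from the theory of normal numbers. Comparing an invariant average with an average over a window of logarithmic length is a known device in ergodic theory: see \cite{Zelditch} for a version with variances, and \cite[\S1.7]{ELMV} for a version with entropy, applied to rational points of the circle. Our contribution is to observe that these two ideas suffice for Theorem~\ref{theo.main}. The upper bound rests, as in \cite{Griffon}, on the scarcity of short Frobenius orbits. We count them directly, much as places of small degree are counted in \cite[\S2]{Ulmer}.

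\paragraph{General notations} We write $|X|$ for the number of elements of a finite set $X$. Nonzero classes modulo $d$ are identified with the integers $1,\dots,d-1$. Statements in \cite{Griffon} and \cite{ELMV} are numbered as in the arXiv versions.

\numberwithin{equation}{section}

\section{The zeta function and its special value}\label{sec.zeta}

This section states the three classical theorems that we use. All three are also taken as known in \cite{Griffon}, and none of them is asymptotic in nature.

\subsection{Gauss sums}

Fix a valuation $v$ above $p$ on $\overline{\Q}\subset\C$, normalized by $v(q)=1$, and regard all finite fields of characteristic $p$ as subfields of its residue field. For $x\neq0$ in that residue field, let $\mathbf{t}(x)$ be the root of unity of order prime to $p$ that reduces to $x$. For a power $Q$ of $p$ and an integer $0<m<Q-1$, the Gauss sum
\[
g_Q(m):=\sum_{x\in\F_Q^\times}\mathbf{t}(x)^{-m}\exp\big(2\pi i\Tr_{\F_Q/\F_p}(x)/p\big)
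\]
has absolute value $Q^{1/2}$. Its valuation is given in \cite[Chap.~IV, \S3]{Lang} or \cite[Prop.~6.13]{Washington}:

\begin{theo}[Stickelberger]\label{theo.stick}
If $s(m)$ is the sum of the digits of $m$ in base $p$, then
\[
v\big(g_Q(m)\big)=\frac{s(m)}{p-1}\cdot v(p).
\]
\end{theo}

\subsection{Weil's formula}

Let
\[
G_d^\circ:=\big\{\ba=(a_0,\dots,a_3)\in\{1,\dots,d-1\}^4\ \big|\ a_0+\dots+a_3\equiv0\bmod d\big\}.
\]
Any three coordinates determine the fourth, so $|G_d^\circ|\leq d^3$. Multiplication by $q$ modulo $d$ permutes $G_d^\circ$, and the letter $\bA$ will always run over the orbits. If $\ba\in\bA$ and $Q=q^{|\bA|}$, the four numbers $(Q-1)a_i/d$ are integers, and we put
\begin{equation}\label{eq.beta}
\beta_\bA:=\frac{1}{Q^2}\prod_{i=0}^3 g_Q\left(\frac{(Q-1)a_i}{d}\right).
\end{equation}
This number has absolute value $1$. It is independent of the choice of $\ba\in\bA$, since $x\mapsto x^q$ preserves the trace. The numbers $Q\beta_\bA$ are the Jacobi sums of \cite{Weil}, where the following is proved.

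\begin{theo}[Weil]\label{theo.weil}
The zeta function of $\ferm_d/\F_q$ is $\big((1-T)\,P_d(T)\,(1-q^2T)\big)^{-1}$, where
\[
P_d(T)=(1-qT)\prod_\bA\big(1-\beta_\bA\,(qT)^{|\bA|}\big)\in\Z[T].
\]
\end{theo}

\subsection{The special value}

Let $\rho$ be the order of vanishing of $P_d(T)$ at $T=q^{-1}$, and let $P_d^\ast$ be the value of $P_d(T)/(1-qT)^\rho$ at that point. The polynomial $(1-U^n)/(1-U)$ takes the value $n$ at $U=1$, so
\begin{equation}\label{eq.product}
P_d^\ast=\prod_\bA c_\bA,\qquad\text{where }\
c_\bA:=\begin{cases}|\bA|&\text{if }\beta_\bA=1,\\ 1-\beta_\bA&\text{otherwise.}\end{cases}
\end{equation}

Fermat surfaces satisfy the Tate conjecture \cite{SK}, and hence the Artin-Tate formula \cite{Tate,Milne}. For $\ferm_d$, the outcome is as follows (see \cite[Prop.~5.2]{Shioda}).

\begin{theo}[Artin-Tate formula for $\ferm_d$]\label{theo.AT}
The group $\NS(\ferm_d)$ has rank $\rho$, the group $\Br(\ferm_d)$ is finite, and
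\[
P_d^\ast=\frac{|\Br(\ferm_d)|\cdot\Reg(\ferm_d)}{q^{p_g(\ferm_d)}}.
\]
\end{theo}

In particular, $P_d^\ast$ is a positive element of $\Z[1/p]$.

\section{A statement about digits}\label{sec.digits}

For $0<a<d$, expand $a/d=\sum_{j\geq1}x_j(a)\,p^{-j}$ with digits $x_j(a)\in\{0,\dots,p-1\}$. As $p\nmid d$, this expansion is unique and purely periodic. Multiplication by $p$ modulo $d$ shifts it: $x_j(pa)=x_{j+1}(a)$. Put
\[
\delta_k(a):=\frac1k\sum_{j=1}^k\left(\frac{x_j(a)}{p-1}-\frac12\right),
\qquad \delta(a):=\lim_{k\to\infty}\delta_k(a).
\]
Thus $|\delta(a)|\leq1/2$, and $\delta(a)=\delta_f(a)$ whenever $f$ is a period of the expansion of $a/d$.

\begin{lemm}\label{lemm.digits}
For every $d\geq2$ prime to $p$,
\[
\frac1d\sum_{a=1}^{d-1}\delta(a)^2\leq\frac{\log p}{\log d}.
\]
\end{lemm}

\begin{proof}
This is trivial if $d<p$. Otherwise, let $k\geq1$ be the integer with $p^k\leq d<p^{k+1}$, and let $f$ be the order of $p$ modulo $d$, which is a period of every $a/d$. Sliding a window of $k$ digits once around a period covers every position equally often, so
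\[
\delta(a)=\frac1f\sum_{j=0}^{f-1}\delta_k(p^ja),
\qquad\text{and by convexity}\qquad
\delta(a)^2\leq\frac1f\sum_{j=0}^{f-1}\delta_k(p^ja)^2 .
\]
Since $a\mapsto p^ja$ permutes the nonzero classes modulo $d$, summing over $a$ gives $\sum_a\delta(a)^2\leq\sum_a\delta_k(a)^2$.

Prescribing the first $k$ digits of $a/d$ confines $a$ to an interval of length $d/p^k\geq1$. Each string of $k$ digits therefore arises from at most $2d/p^k$ values of $a$, and
\[
\frac1d\sum_{a=1}^{d-1}\delta_k(a)^2
\leq\frac{2}{p^k}\sum_{0\leq x_1,\dots,x_k<p}\Bigg(\frac1k\sum_{j=1}^k\Big(\frac{x_j}{p-1}-\frac12\Big)\Bigg)^{2}.
\]
Expand the square on the right. The cross terms sum to zero, because the $x_j$ vary independently and $x_j/(p-1)-1/2$ has mean zero. Each of the $k$ diagonal terms is at most $1/(4k^2)$. So the right-hand side is at most $1/(2k)\leq1/(k+1)<\log p/\log d$.
\ProofEnd\end{proof}

\section{Upper bound on $P_d^\ast$}\label{sec.upper}

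For $y>0$, let $h(y):=\log(1+y)/y=\int_0^1(1+ty)^{-1}\,\mathrm{d}t$. This function is decreasing, and $h(y)\geq1/(1+y)$.

\begin{prop}\label{prop.upper}
One has $\log P_d^\ast\leq4d^3\,h(\log d)\log q$.
\end{prop}

\begin{proof}
Each factor in \eqref{eq.product} satisfies $|c_\bA|\leq1+|\bA|$, so
\[
\log P_d^\ast\leq\sum_\bA|\bA|\cdot h(|\bA|).
\]
If $\ba$ lies in an orbit of length $n$, each $a_i/d$ is a multiple of $1/(q^n-1)$, so there are at most $q^{3n}$ such $\ba$. Put $y=\log d/(2\log q)$, and note that $y\leq\log d$.

The orbits of length at most $y$ contain in all at most $\sum_{1\leq n\leq y}q^{3n}\leq2d^{3/2}$ elements, and for these orbits $h(|\bA|)\leq h(1)\leq\log q$. The other orbits contain at most $d^3$ elements, and for them $h(|\bA|)\leq h(y)\leq2h(\log d)\log q$. Hence
\[
\log P_d^\ast\leq\big(2d^{3/2}+2d^3h(\log d)\big)\log q .
\]
The first term is no larger than the second, since $h(\log d)\geq1/(1+\log d)\geq1/d$.
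\ProofEnd\end{proof}

\begin{rema}
The same count shows that there are at most $2d^{3/2}+d^3/y$ orbits. This gives the bound $\rho\ll d^3\log q/\log d$ on the rank of $\NS(\ferm_d)$, found in \cite[Cor.~5.3]{Griffon}.
\end{rema}

\section{Lower bound on $P_d^\ast$}\label{sec.lower}

\subsection{Valuation of the special value}

\begin{prop}\label{prop.lower}
One has $\log P_d^\ast\geq-4d^3\sqrt{\log p/\log d}\cdot\log q$.
\end{prop}

\begin{proof}
Let $\ba\in\bA$, and write $Q=q^{|\bA|}=p^f$ and $m_i=(Q-1)a_i/d$. Since
\[
\frac{a_i}{d}=\frac{m_i}{Q}+\frac{m_i}{Q^2}+\cdots,
\]
the $f$ digits of $m_i$ (leading zeros included) form a period of the expansion of $a_i/d$. So $s(m_i)/(p-1)=f\cdot(\frac12+\delta(a_i))$. As $f\cdot v(p)=|\bA|$, Theorem~\ref{theo.stick} and \eqref{eq.beta} give
\[
v(\beta_\bA)=|\bA|\cdot\sum_{i=0}^3\delta(a_i)\qquad\text{for every }\ba\in\bA .
\]

In both cases of \eqref{eq.product}, we have $v(c_\bA)\geq\min\{0,v(\beta_\bA)\}\geq-|v(\beta_\bA)|$. Moreover $P_d^\ast$, being a positive element of $\Z[1/p]$, is a positive integer multiple of $q^{v(P_d^\ast)}$. Therefore
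\begin{equation}\label{eq.lower}
\frac{\log P_d^\ast}{\log q}\ \geq\ v(P_d^\ast)\ \geq\ -\sum_\bA|v(\beta_\bA)|\ \geq\ -\sum_{\ba\in G_d^\circ}\sum_{i=0}^3|\delta(a_i)| .
\end{equation}
For given $i$ and $a$, at most $d^2$ elements of $G_d^\circ$ have $a_i=a$. By the Cauchy-Schwarz inequality and Lemma~\ref{lemm.digits}, the last double sum is thus at most
\[
4d^2\sum_{a=1}^{d-1}|\delta(a)|\ \leq\ 4d^3\sqrt{\frac{\log p}{\log d}},
\]
as required.
\ProofEnd\end{proof}

\subsection{Conclusion}

Propositions~\ref{prop.upper} and~\ref{prop.lower} are the two halves of Theorem~\ref{theo.bounds}. For $d\geq4$, one has $p_g(\ferm_d)\geq d^3/64$ and $\log(1+\log d)\leq\sqrt{\log d}$. Theorem~\ref{theo.AT} then yields:

\begin{coro}
For every finite field $\F_q$ of characteristic $p$ and every $d\geq4$ prime to $p$,
\[
\frac{\log\big(|\Br(\ferm_d)|\cdot\Reg(\ferm_d)\big)}{\log q^{p_g(\ferm_d)}}
=1+\frac{\log P_d^\ast}{p_g(\ferm_d)\log q}
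=1+O\left(\sqrt{\frac{\log p}{\log d}}\right),
\]
with an absolute and effective implied constant.
\end{coro}

Since $p_g(\ferm_d)\sim d^3/6$, this proves Theorem~\ref{theo.main}. The field $\F_q$ may even vary with $d$, provided that $\log d/\log p\to\infty$.

\begin{rema}
With other applications in view, Griffon also bounds the partial products $P^\ast(\Lambda)=\prod_{\bA\subset\Lambda}c_\bA$, for $\Lambda\subset G_d^\circ$ stable under $(\Z/d\Z)^\times$. By Galois invariance, these are nonzero elements of $\Z[1/p]$, and the arguments above apply to them too. If $|\Lambda|\geq2$, the proof of Proposition~\ref{prop.upper}, with $|\Lambda|^{1/3}$ in place of $d$ in the choice of $y$, gives
\[
\log|P^\ast(\Lambda)|\leq4|\Lambda|\cdot h\big(\tfrac13\log|\Lambda|\big)\log q .
\]
In the analogue of \eqref{eq.lower}, stability allows us to replace $|\delta(a_i)|$ by the mean of $|\delta(ta_i)|$ over $t\in(\Z/d\Z)^\times$. This is a mean over the $\phi(e)$ reduced fractions with denominator $e=d/\gcd(a_i,d)$. By Lemma~\ref{lemm.digits} applied to $e$, its square is at most $e\log p/(\phi(e)\log e)$, and $e/\phi(e)\leq d/\phi(d)$. So if $0<u<1$, and $\eta$ is the proportion of $\ba\in\Lambda$ with $\max_i\gcd(a_i,d)>d^u$, then
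\[
\frac{\log|P^\ast(\Lambda)|}{|\Lambda|\log q}\geq-2\eta-4\sqrt{\frac{d}{\phi(d)}\cdot\frac{\log p}{(1-u)\log d}} .
\]
As $d/\phi(d)\ll\log\log d$ for $d\geq 3$, these two inequalities recover \cite[Thms.~5.1 and~6.2]{Griffon}.
\end{rema}

\end{document}
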